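\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Quadratic systems and natural boundaries]{Quadratic differential systems\\ and natural boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known polynomial differential systems whose single-valued solutions are confined by a movable natural boundary, beginning with those of Halphen and Chazy, owe that boundary to a discrete group. It is shown that no such structure is needed. In every sufficiently large dimension there is an open set of homogeneous quadratic differential systems, containing that of Jouanolou, each of which has an open set of solutions that are holomorphic in a Jordan domain and singular at every boundary point. The phenomenon survives the addition of arbitrary linear and constant terms. For almost every system and initial condition in these open sets, the boundary contains no rectifiable arc. The proof rests on the stability of the lacunary solutions of an infinite quadratic chain. In dimension three, an explicit polynomial perturbation of the Darboux--Halphen system is shown to have an open set of single-valued solutions with natural boundaries that are $C^1$ but nowhere analytic. It is not birationally equivalent to any system of Halphen type. This answers a question of Guillot.
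\end{abstract}

\maketitle

\section{Introduction: Halphen Systems, Natural Boundaries}

Let $\dot x=Q(x)$, $x\in\C^d$, be a homogeneous quadratic differential system (HQDS), the dot denoting differentiation with respect to a complex time $\tau$. The singularities of its solutions are usually studied near the ray solutions $x=-p/(\tau-\tau_*)$, where $Q(p)=p$. This analysis, due to Kovalevskaya and Painlev\'e, detects poles and branch points. A solution can also be singular in a way that no local expansion describes: it can be single-valued in a domain and admit no continuation across any point of the curve that bounds it. The curve is then a \emph{natural boundary}. It moves with the initial condition.

The first example was the Darboux--Halphen system
\begin{equation}\label{eq:DH}
\dot x_i=x_i(x_j+x_k)-x_jx_k,\qquad \{i,j,k\}=\{1,2,3\},
\end{equation}
which Halphen \cite{Hal} solved with theta constants. His later systems and the equations III and XII of Chazy \cite{Cha} are similar. They are said to be of \emph{Halphen type}: the vector field $X$ is quasi-homogeneous, so that $[E,X]=X$ for a linear vector field $E$, and a third, rational vector field completes $E,X$ to a copy of $\mathfrak{sl}(2,\C)$. Such systems are integrated by means of a Schwarzian equation. Their natural boundaries are limit sets of Kleinian groups, which may be circles or fractals \cite{G07}. For related constructions from Hilbert modular surfaces and ball quotients, see \cite{DG}.

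Classification results have reinforced the link between natural boundaries and this symmetry. Maier \cite{Mai} listed the proper generalized Darboux--Halphen systems with the Painlev\'e property (PP), i.e., with all solutions single-valued. He found no natural boundaries among those that lack the symmetry. The same is true of Guillot's list of three-dimensional HQDS's with the PP \cite{G18}. On algebraic surfaces, the PP excludes natural boundaries altogether \cite{GR}. Guillot \cite[\S\,2.3]{G18} raised the question whether there is an autonomous algebraic system in dimension three, not of Halphen type, that has a single-valued solution with a natural boundary.

A different picture comes from numerical work. Chang, Greene, Tabor and Weiss \cite{CGTW} observed self-similar arrays of singularities in non-integrable systems, and proposed that these form fractal natural boundaries. The solutions involved are infinitely branched, however, and singularities that crowd together in the $\tau$-plane may lie on different sheets; cf.\ \cite{BC}. (Rigorous results on the singular sets of holonomy maps are in \cite{CDFG}.) As far as we know, every natural boundary established so far for a single-valued solution of an algebraic system is derived from a discrete group, and so belongs to a very special system.

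Three results are proved below.

\smallskip
(1)\quad \emph{Single-valued solutions with natural boundaries are stable under arbitrary small changes of the coefficients of a suitable system.} The system is Jouanolou's,
\begin{equation}\label{eq:J}
\dot x=J_d(x),\qquad J_d(x)_k=x_{k-1}^2,\qquad k\in\Z/d\Z,
\end{equation}
with $d$ large. It has an open set of solutions that are holomorphic in a Jordan domain and tend to infinity at every boundary point. The same holds for every nearby HQDS, even after arbitrary linear and constant terms are added (Theorem~\ref{thm:main}). Since the set of these systems is open, the phenomenon imposes no algebraic condition on the coefficients.

\smallskip
(2)\quad \emph{These boundaries are almost always fractal.} For almost every HQDS and initial condition in the open sets just mentioned, the boundary contains no rectifiable arc, and it twists at almost every point with respect to harmonic measure (Theorem~\ref{thm:fractal}). So fractal natural boundaries occur for a set of systems of positive measure, and they occur on a single sheet.

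\smallskip
(3)\quad \emph{Natural boundaries that are not of Halphen type exist in dimension three.} The system
\begin{equation}\label{eq:three}
\dot u=uv,\qquad \dot v=v^2-w(u^2+w)+u,\qquad \dot w=2w(u^2+v+w)
\end{equation}
has an open set of single-valued solutions whose natural boundaries are $C^1$ Jordan curves containing no analytic arc. It admits no rational vector field $E$ with $[E,X]=X$ (Theorem~\ref{thm:three}). This supplies the example that Guillot asked about.

\smallskip
The mechanism behind (1) is a cascade. Each component of \eqref{eq:J} drives the next at twice its own frequency, and the components become approximately the terms of a lacunary series. When the cascade returns to a component, the value left there on the previous round is smaller by a factor of about $2^{-d}$. It will be shown that errors of this kind do not accumulate.

Several ingredients have precedents. Frequency-doubling chains are familiar from dyadic models of fluids \cite{KP}, and the lacunary solutions are parametrized, up to symmetry, by Sullivan's solenoidal lamination \cite{Sul}. We follow solutions along curves of steepest ascent of their norm. Real flows of this sort were used in \cite{BLM,RR}, and by Alvarez and Deroin \cite{AD} for \eqref{eq:J} with $d=3$.

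\section{Lacunary Solutions of the Infinite Chain}\label{sec:chain}

In this section the cycle in \eqref{eq:J} is replaced by the chain
\begin{equation}\label{eq:chain}
\dot s_k=s_{k-1}^2,\qquad k\in\Z.
\end{equation}
We write down solutions defined on half-planes, and prove in Lemma~\ref{lem:linear} that they are linearly stable as the edge is approached. Throughout, $\|\cdot\|$ is the supremum norm and $\|\cdot\|_2$ the Euclidean norm. The letter $C$ denotes absolute constants.

\subsection{Lacunary states}

\begin{definition}
A \emph{lacunary state} is a sequence $s_k=4\lambda2^kq_k$, $k\in\Z$, where $\lambda\in\C^*$, $q_{k+1}=q_k^2$ and $0<|q_0|<1$. Its \emph{radius} is $\rho(s)=|\lambda|^{-1}\log(1/|q_0|)$.
\end{definition}

Each lacunary state is summable. The solution of \eqref{eq:chain} issuing from it is $s_k\exp(2^k\lambda\tau)$. It consists of lacunary states on a half-plane whose edge is at distance $\rho(s)$ from the origin.

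The set of lacunary states has two symmetries. A shift of the index preserves $\rho$ and doubles $\lambda$. Multiplication by $\mu\in\C^*$ divides $\rho$ by $|\mu|$ and multiplies $\lambda$ by $\mu$. Using a shift and a factor with $|\mu|=\rho(s)$, one can therefore turn any lacunary state into the value at $\tau=-1$ of a \emph{normalized solution}
\begin{equation}\label{eq:norm}
s_k(\tau)=4\lambda_kc_ke^{\lambda_k\tau},\qquad \Re\tau<0,
\end{equation}
where $\lambda_k=2^k\lambda$, $1\le\lambda<2$, $|c_k|=1$ and $c_{k+1}=c_k^2$. For this solution, $\rho(s(\tau))=-\Re\tau$.

The function $\log\|s(\tau)\|_2$ depends only on $t=\Re\tau$. It equals
\[
H(t)=\tfrac12\log\sum_k16\lambda_k^2e^{2\lambda_kt},
\]
and satisfies
\begin{equation}\label{eq:H}
H'>0,\qquad H(t/2)=H(t)+\log2.
\end{equation}
The quotient $e^H/H'$ is a continuous function of $\lambda t$ alone, unchanged when $t$ is halved. Hence
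\begin{equation}\label{eq:L}
L:=2\sup e^H/H'
\end{equation}
is a finite absolute constant.

\subsection{The variational equation}

Along \eqref{eq:norm}, the variational equation is
\begin{equation}\label{eq:var}
\dot\zeta_k=2s_{k-1}\zeta_{k-1},
\end{equation}
a linear equation in $\ell^\infty(\Z)$ with holomorphic coefficients on $\Re\tau<0$. Translation and scaling give the solutions $\dot s$ and $s+\tau\dot s$. Modulo these, perturbations grow at most logarithmically as $\tau\to0$, whereas $\|s(\tau)\|$ grows like $1/|\tau|$.

\begin{lemma}\label{lem:linear}
There is an absolute constant $C_1$ with the following property. Let $\zeta$ solve \eqref{eq:var}, with $\zeta(-1)$ finitely supported and $\|\zeta(-1)\|\le1$. For each integer $m\ge1$ there are $\alpha,\beta\in\C$, bounded in terms of $m$ only, such that
\[
\|\zeta-\alpha\dot s-\beta(s+\tau\dot s)\|\le C_1m\qquad\text{at }\tau=\tau_1:=-2^{-m}.
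\]
\end{lemma}

\begin{proof}
Put $\zeta_k=\lambda_ks_k\xi_k$. Since $\dot s_k=\lambda_ks_k=s_{k-1}^2$, Eq.~\eqref{eq:var} becomes
\begin{equation}\label{eq:markov}
\dot\xi=D\xi,\qquad (D\xi)_k:=\lambda_k(\xi_{k-1}-\xi_k).
\end{equation}
The solutions $\dot s$ and $s+\tau\dot s$ become $\xi_k=1$ and $\xi_k=\tau+1/\lambda_k$. The operator $D$ annihilates the first and takes the second to the first. We therefore estimate $\nu:=D^2\xi$, which also solves \eqref{eq:markov}.

At $\tau=-1$ one has $|\xi_k|\le e^{\lambda_k}/(4\lambda_k^2)$. Hence $|(D\xi)_k|\le5e^{\lambda_k}/(4\lambda_k)$ and $|\nu_k|\le4e^{\lambda_k}$ there. Define
\[
\bar\nu_k(\tau)=4e+4\sum_{j=0}^kB_{k-j}\,e^{-\lambda_j\tau},\qquad B_i=\prod_{l=1}^i(1-2^{-l})^{-1}<4,
\]
the sum being empty for $k<0$. As $B_0=1$ and $(1-2^{-i})B_i=B_{i-1}$, the sequence $\bar\nu$ solves \eqref{eq:markov}. It dominates $|\nu|$ at $\tau=-1$, because $\lambda_k<1$ for $k<0$. Now $\nu_k$ vanishes identically for $k$ sufficiently negative, and
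\[
\nu_k(\tau)=e^{-\lambda_k(\tau+1)}\nu_k(-1)+\int_{-1}^\tau\lambda_ke^{-\lambda_k(\tau-t)}\nu_{k-1}(t)\,dt.
\]
The kernel is positive, so by induction on $k$, $|\nu_k|\le\bar\nu_k$ on $[-1,0)$.

From here on, everything is evaluated at $\tau_1$. Put $t_k=2^{-m}\lambda_k$, so that $t_k<2$ for $k\le m$ and $t_k\ge2$ for $k>m$. For $k>m$ and $p=0,1,2$, successive terms of the sequence $e^{t_k}/\lambda_k^p$ have ratio at least $e^2/4>1$. Its partial sums are thus bounded by a constant times their last term. In particular,
\[
|\nu_k|\le Cm\quad(k\le m),\qquad |\nu_k|\le C(m+e^{t_k})\quad(k>m).
\]

Let $\beta=(D\xi)_m$ and $\alpha=\xi_m-\beta(\tau_1+1/\lambda_m)$. These are bounded in terms of $m$, by Gronwall's inequality applied to \eqref{eq:var}. Set $\eta_k=\xi_k-\alpha-\beta(\tau_1+1/\lambda_k)$ and $\pi=D\eta$. Then
\[
\eta_m=\pi_m=0,\qquad \pi_{k-1}-\pi_k=\nu_k/\lambda_k,\qquad \eta_{k-1}-\eta_k=\pi_k/\lambda_k.
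\]
Summing twice from the index $m$ gives
\begin{align*}
|\pi_k|&\le\frac{Cm}{\lambda_k},&|\eta_k|&\le\frac{Cm}{\lambda_k^2}&&(k\le m),\\
|\pi_k|&\le C\Bigl(\frac m{\lambda_m}+\frac{e^{t_k}}{\lambda_k}\Bigr),&|\eta_k|&\le C\Bigl(\frac m{\lambda_m^2}+\frac{e^{t_k}}{\lambda_k^2}\Bigr)&&(k>m).
\end{align*}
The $k$th component of the vector in the statement has modulus $4\lambda_k^2e^{-t_k}|\eta_k|$. This is at most $Cm$ for all $k$, since $\lambda_k/\lambda_m\le t_k$ and $t^2e^{-t}$ is bounded for $t>0$.
\end{proof}

\section{Stable Natural Boundaries of Quadratic Systems}\label{sec:stable}

\subsection{The main theorem}

Let $\mathcal P_d$ be the space of polynomial maps $\C^d\to\C^d$ of degree at most two.

\begin{theorem}\label{thm:main}
For every sufficiently large $d$ there are an open neighborhood $\mathcal U$ of $J_d$ in $\mathcal P_d$, a nonempty open set $\mathcal V\subset\C^d$, and a constant $M$, with the following property. If $F\in\mathcal U$ and $x^0\in\mathcal V$, the solution of
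\[
\dot x=F(x),\qquad x(0)=x^0
\]
extends to a single-valued holomorphic function on a bounded Jordan domain $\Omega$, whose boundary is a quasicircle. One has $\|x(\tau)\|\to\infty$ as $\tau\to\partial\Omega$, and
\begin{equation}\label{eq:rate}
\tfrac1{18}\le\|x(\tau)\|\,\dist(\tau,\partial\Omega)\le L\qquad\text{whenever }\|x(\tau)\|\ge M.
\end{equation}
In particular, $x$ has no meromorphic continuation across any point of $\partial\Omega$.
\end{theorem}

\begin{remark*}
If $x(\tau)$ solves the system $F=Q+Ax+b$, then $\mu x(\mu\tau)$ solves the system
\[
F^\mu:=Q+\mu Ax+\mu^2b.
\]
If $Q\in\mathcal U$, then $F^\mu\in\mathcal U$ for small $\mu$, whatever $A$ and $b$ may be. So every system with quadratic part in $\mathcal U$ has an open set of solutions with natural boundaries.
\end{remark*}

\begin{remark*}
The Kovalevskaya exponents of $J_d$ at the idempotent $(1,\dots,1)$ are the numbers $1-2\omega$, $\omega^d=1$. Some are not real, so neither $J_d$ nor any nearby HQDS has the PP \cite[\S\,2.2]{G18}. The solutions in the theorem coexist with branched ones.

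Nor does $J_d$ have Halphen's symmetry. By a theorem of \.Zo\l\k{a}dek \cite{Zol}, it has no invariant algebraic hypersurface. A rational vector field $Z$ with $[Z,J_d]=2\sum x_k\partial_k$ would have invariant polar set, and so would be polynomial. Its constant term $z$ would satisfy $z_{k-1}x_{k-1}=x_k$ identically, which is impossible.
\end{remark*}

The proof has three parts. In \S\,\ref{sec:step} we show that a solution close to a lacunary one stays close to the lacunary family as its norm increases. In \S\,\ref{sec:level} this local information is converted into single-valuedness. In \S\,\ref{sec:start} we find initial conditions that start the cascade.

\subsection{From the chain to the cycle}\label{sec:step}

Put $\delta=1/d$. Let $\mathcal N$ be the neighborhood of $J_d$ in $\mathcal P_d$ defined by
\[
\|F(x)-J_d(x)\|\le\delta^2(1+\|x\|)^2\qquad\text{for all }x.
\]
It is preserved by cyclic relabeling of the components, and by $F\mapsto F^\mu$ when $0<|\mu|\le1$. By Cauchy's estimates, its members are Lipschitz on bounded sets, uniformly in $d$. A summable sequence $s$ is folded into $\C^d$ by $(\Pi s)_j=\sum_{k\equiv j\ (d)}s_k$.

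\begin{definition}
A point $x\in\C^d$ is \emph{admissible} if there is a lacunary state $s$ with $\rho(s)\le1$ and $\|x-\Pi s\|<\delta/\rho(s)$.
\end{definition}

For a local solution $x$, write $h(\tau)=\log\|x(\tau)\|_2$. Where $\nabla h\ne0$, the \emph{ascent curves} are defined by
\[
\frac{d\tau}{d\sigma}=\frac1{2\,\partial_\tau h},\qquad\sigma\in\mathbb R.
\]
They are orthogonal to the level curves of $h$, have speed $1/|\nabla h|$, and satisfy $dh/d\sigma=1$. Let $\kappa$ denote the curvature of the level curves. Fix, once and for all, an integer $m\ge1$ with $C_1m<2^m$.

\begin{proposition}\label{prop:step}
For all sufficiently large $d$, the following holds. Let $F\in\mathcal N$, and let a solution take an admissible value at some point. Then it can be continued along the ascent curve from that point for $0\le\sigma\le m\log2$, and its value at the endpoint is admissible. Along the curve,
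\begin{equation}\label{eq:geom}
|\nabla h|\ge\frac{e^h}{L},\qquad|\kappa|\le\frac{e^h}{100L}.
\end{equation}
\end{proposition}

\begin{proof}
The inequalities \eqref{eq:geom} are invariant under $x(\tau)\mapsto\mu x(\mu\tau)$. Rescale with $|\mu|=\rho(s)\le1$, relabel the components, and translate $\tau$. We may then assume that $\|x(-1)-\Pi s(-1)\|<\delta$, where $s(\tau)$ is a normalized solution. Let $\tau_1=-2^{-m}$, and let $K$ be the rectangle $-2\le\Re\tau\le\tau_1/2$, $|\Im\tau|\le1$. The implied constants below depend on $m$ only, and $o(1)$ refers to $d\to\infty$.

Identify $\Z/d\Z$ with $I=\Z\cap(-d/2,d/2]$, and let $P$ denote restriction of a sequence to $I$. On $K$,
\begin{equation}\label{eq:tail}
\sum_{|k|\ge d/2-1}|s_k(\tau)|=O(2^{-d/2})=O(\delta^2),
\end{equation}
so that $\Pi s=Ps+O(\delta^2)$. Let $\zeta$ be the solution of \eqref{eq:var} whose value at $-1$ is supported in $I$ and satisfies $P\zeta(-1)=x(-1)-\Pi s(-1)$. Then $\zeta=O(\delta)$ on $K$.

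Consider $y=P(s+\zeta)$. For each $k\in I$ but the least, $\dot y_k-y_{k-1}^2=-\zeta_{k-1}^2$. For the least one, both $\dot y_k$ and $J_d(y)_k$ are $O(\delta^2)$, by \eqref{eq:tail}. Hence $\dot y-F(y)=O(\delta^2)$, and also $y(-1)-x(-1)=O(\delta^2)$. By Gronwall's inequality on the segments issuing from $-1$, the solution $x$ exists on $K$, and
\begin{equation}\label{eq:approx}
x=P(s+\zeta)+O(\delta^2)
\end{equation}
in the supremum norm.

Regard $x$ as a sequence supported in $I$. Then $\|x-s\|_2=O(\delta\sqrt d)=o(1)$ on $K$. By Cauchy's estimates, $h(\tau)-H(\Re\tau)$ is $o(1)$ in the $C^2$ norm on a fixed neighborhood of $[-1,\tau_1]$. By \eqref{eq:H}, the ascent curve of $H(\Re\tau)$ from $-1$ runs along this segment and reaches $\tau_1$ at $\sigma=m\log2$. So the ascent curve of $h$ stays within $o(1)$ of the segment and ends at a point $\tau_2=\tau_1+o(1)$. The first inequality in \eqref{eq:geom} follows from \eqref{eq:L}. The second holds because the level curves of $H(\Re\tau)$ are straight.

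It remains to prove admissibility. Lemma~\ref{lem:linear} gives $\alpha,\beta=O(\delta)$ such that $\zeta-\alpha\dot s-\beta(s+\tau\dot s)$ has norm at most $C_1m\delta$ at $\tau_1$. Its derivative is $O(\delta)$, so its norm at $\tau_2$ is at most $(C_1m+o(1))\delta$. The sequence
\[
s^*=(1+\beta)\,s\bigl((1+\beta)\tau_2+\alpha\bigr)
\]
is a lacunary state of radius $2^{-m}+o(1)$. By Taylor's formula, it differs by $O(\delta^2)$ from the value of $s+\alpha\dot s+\beta(s+\tau\dot s)$ at $\tau_2$. Together with \eqref{eq:tail} and \eqref{eq:approx}, this yields
\[
\|x(\tau_2)-\Pi s^*\|\le(C_1m+o(1))\,\delta<\delta/\rho(s^*)
\]
for large $d$. Undoing the rescaling preserves this inequality and does not increase the radius.
\end{proof}

By iteration, the ascent curve from an admissible value exists for all $\sigma\ge0$, and \eqref{eq:geom} holds along the whole of it.

\subsection{Level curves and single-valuedness}\label{sec:level}

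Distinct ascent curves might conceivably cross in the $\tau$-plane, carrying different branches of the solution. The next lemma excludes this.

\begin{lemma}\label{lem:jordan}
Let a solution $x$ be holomorphic near a closed Jordan domain $\Delta$ with smooth boundary. Suppose that
\begin{enumerate}
\item[(i)] $h$ equals a constant $h_0$ on $\partial\Delta$, and $\nabla h$ points outward there;
\item[(ii)] any two points of $\partial\Delta$ are joined in $\partial\Delta$ by an arc at most twice as long as its chord;
\item[(iii)] $x$ can be continued along each ascent curve from $\partial\Delta$ for all $\sigma\ge0$, and \eqref{eq:geom} holds along these curves.
\end{enumerate}
Then $x$ extends holomorphically to a bounded Jordan domain $\Omega\supset\Delta$ bounded by a quasicircle, and $\|x\|\to\infty$ at $\partial\Omega$. On $\Omega\setminus\Delta$ one has $\|x\|_2\dist(\tau,\partial\Omega)\le L$.
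\end{lemma}

\begin{proof}
Parametrize $\partial\Delta$ by $\theta\in S^1$, and let $\sigma\mapsto\gamma_\sigma(\theta)$ be the ascent curves. They are the projections to $\C$ of trajectories of a smooth real vector field on an open subset of $\C\times\C^d$, tangent to the graphs of solutions. Each $\gamma_\sigma$ is therefore an immersed circle, along which the continuation of $h$ equals $h_0+\sigma$.

Put $r_\sigma=e^{-h_0-\sigma}$ and $R=8L$. By \eqref{eq:geom}, $|\partial_\sigma\gamma_\sigma|\le Lr_\sigma$. So $\gamma_\sigma$ converges uniformly to a map $\gamma_\infty$, and
\begin{equation}\label{eq:travel}
|\gamma_{\sigma'}-\gamma_\sigma|\le Lr_\sigma\qquad(\sigma\le\sigma'\le\infty).
\end{equation}
As the motion is normal to the curves,
\begin{equation}\label{eq:length}
\bigl|\partial_\sigma\log|\partial_\theta\gamma_\sigma|\bigr|=|\kappa|\,|\partial_\sigma\gamma_\sigma|\le1/100.
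\end{equation}

For $\theta,\theta'\in S^1$, write $\chi_n=|\gamma_n(\theta)-\gamma_n(\theta')|$. We claim that for each integer $n\ge0$:
\begin{itemize}
\item[$(*_n)$] if $\chi_n\le Rr_n$, then on one of the two arcs of $S^1$ from $\theta$ to $\theta'$, the curve $\gamma_n$ has length at most $2\chi_n$.
\end{itemize}
The case $n=0$ follows from (ii). Assume $(*_n)$, and let $\chi_{n+1}\le Rr_{n+1}$. By \eqref{eq:travel}, $\chi_n\le(e^{-1}+\frac14)Rr_n<Rr_n$. So on one of the arcs $\gamma_n$ has length at most $2Rr_n$. By \eqref{eq:length}, $\gamma_{n+1}$ has length at most $6Rr_{n+1}$ on the same arc. Its total absolute curvature there is at most $6R/(100L)<1$. Its chord is therefore at least $\cos1>\frac12$ times its length, which proves $(*_{n+1})$.

Taking $\chi_n=0$ shows that each $\gamma_n$ is injective. Attach the cylinder $S^1\times[0,\infty)$ to $\Delta$, and map it to $\C$ by $\gamma$. The result is an open disk with a local homeomorphism to $\C$. It is thus a Riemann surface, on which $x$ is holomorphic. It is exhausted by the closed disks $\sigma\le n$. The map is injective on the boundary of each of these, hence on each of them, by the argument principle. So it is a biholomorphism onto a domain $\Omega$, and $x$ is single-valued on $\Omega$.

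Next let $\theta\ne\theta'$. By \eqref{eq:length}, the lengths of $\gamma_n$ on both arcs are at least a positive constant times $e^{-n/100}$, which eventually exceeds $2Rr_n$. By $(*_n)$, there is a first $n$ with $\chi_n>Rr_n$. For this $n$, \eqref{eq:travel} gives
\[
|\gamma_\infty(\theta)-\gamma_\infty(\theta')|\ge\chi_n-2Lr_n\ge\tfrac34\chi_n>0.
\]
Moreover, the image under $\gamma_\infty$ of one of the arcs has diameter at most $2\chi_0+2Lr_0$ if $n=0$, and at most $(2R+2L)r_{n-1}$ if $n\ge1$. Both bounds are less than $7\chi_n$. Thus $\gamma_\infty$ is a Jordan curve that satisfies Ahlfors's bounded turning condition, i.e., a quasicircle.

Along each ascent curve $\|x\|_2=1/r_\sigma\to\infty$, so $\gamma_\infty$ does not meet $\Omega$. Adding the circle $\sigma=\infty$ therefore gives a homeomorphism from a closed disk onto $\overline\Omega$. The remaining assertions follow from $\|x\|_2=1/r_\sigma$ and \eqref{eq:travel}.
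\end{proof}

\subsection{Starting the cascade}\label{sec:start}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $k\ge0$, put
\[
a_k=\prod_{j\ge1}(2^{k+j}-1)^{2^{-j}}=2^{k+2}\prod_{j\ge1}(1-2^{-k-j})^{2^{-j}}.
\]
Then $2^{k+2}-2\le a_k\le2^{k+2}$, and $(2^k-1)a_k=a_{k-1}^2$ for $k\ge1$. The polynomials
\[
p_k(\tau)=a_k\tau^{2^k-1},\qquad0\le k<d,
\]
satisfy all the equations \eqref{eq:J} except the one for $k=0$, where the defect is $p_{d-1}^2$. On the disk $|\tau|\le1-d^{-2}$,
\[
\|p\|\le Cd^2,\qquad|p_{d-1}|^2\le4^{d+1}\exp\bigl(-(2^d-2)/d^2\bigr).
\]
Gronwall's inequality amplifies the defect by at most $\exp(Cd^2)$. So for large $d$, the solution of \eqref{eq:J} with initial value $p(0)=(a_0,0,\dots,0)$ exists on this disk and satisfies
\begin{equation}\label{eq:close}
\|x-p\|<e^{-d}.
\end{equation}
By continuous dependence, the same is true for all $F$ in an open neighborhood $\mathcal U\subset\mathcal N$ of $J_d$ and all $x^0$ in an open neighborhood $\mathcal V$ of $p(0)$.

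Consider the annulus $1-4d^{-2}\le|\tau|\le1-2d^{-2}$. For $\tau$ in it, choose a lacunary state $s$ with $\lambda=1/\tau$ and $q_0=\tau$. Then $s_k=2^{k+2}\tau^{2^k-1}$ for $k\ge0$, and
\[
\|p(\tau)-\Pi s\|\le2+\sum_{k<0}|s_k|+\sum_{k\ge d}|s_k|\le C.
\]
On the other hand $\rho(s)=|\tau|\log(1/|\tau|)\le4d^{-2}$, so $\delta/\rho(s)\ge d/4$. Hence for large $d$, all values of $x$ on the annulus are admissible.

The function $\log\|p\|_2$ is radial. Its radial derivative on the annulus is at least $\frac12$, because $|p_1|\ge|p_0|$ there. By \eqref{eq:close} and Cauchy's estimates, $h$ differs from it by $o(d^{-2})$ in the $C^1$ norm on the annulus. So $h$ has a closed level curve in the annulus that is $C^1$-close to the circle $|\tau|=1-3d^{-2}$. Let $\Delta$ be the closed domain it bounds. Condition (i) of Lemma~\ref{lem:jordan} is clear. Condition (ii) holds because the corresponding ratio for a circle is at most $\pi/2$. Condition (iii) is supplied by Proposition~\ref{prop:step}.

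The lemma gives the domain $\Omega$. It also gives the upper bound in \eqref{eq:rate}, if $M\ge1$ is chosen larger than the bound for $\|x\|$ on $\Delta$ that follows from \eqref{eq:close}. For the lower bound, let $\|x(\tau)\|=N\ge1$. On the ball of radius $N$ about $x(\tau)$ one has $\|F\|\le18N^2$. The solution is thus bounded on the disk of radius $1/(18N)$ about $\tau$, and this disk cannot meet $\partial\Omega$. Finally, a meromorphic continuation across a boundary point would have a whole arc of poles.
\end{proof}

\subsection{The shape of the boundary}

Let $\mathcal U_0$ be the set of homogeneous quadratic members of $\mathcal U$. It is open in the space of $d$-dimensional HQDS's. For $(Q,x^0)\in\mathcal U_0\times\mathcal V$, let $f\colon\D\to\Omega$ be the Riemann map with $f(0)=0$ and $f'(0)>0$.

Two classical facts will be used \cite[Chap.~6]{Pom}. If $\partial\Omega$ contains a rectifiable arc, then $f'$ has a finite nonzero angular limit almost everywhere on the corresponding arc of $\partial\D$ (the Riesz--Privalov theorem, in its local form). At almost every $\omega\in\partial\D$ where there is no such limit, $f(\omega)$ is a \emph{twist point}: $\arg(\tau-f(\omega))$ is unbounded above and below along every curve in $\Omega$ that ends at $f(\omega)$ (McMillan's theorem).

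\begin{theorem}\label{thm:fractal}
For Lebesgue-almost every $(Q,x^0)\in\mathcal U_0\times\mathcal V$, the natural boundary $\partial\Omega$ contains no rectifiable arc, and its twist points have full harmonic measure.
\end{theorem}

\begin{proof}
Let $S$ be the set of triples $(Q,x^0,\omega)$, $\omega\in\partial\D$, for which $\log f'$ has a finite angular limit at $\omega$. By the facts just recalled, it suffices to show that $S$ has measure zero.

The domain $\Omega$ depends continuously on $(Q,x^0)$ in the sense of kernel convergence. Indeed, its compact subsets persist under small changes of $(Q,x^0)$, and by \eqref{eq:rate} its boundary points are limits of boundary points of the nearby domains. So $f$ depends continuously on $(Q,x^0)$, and $S$ is a Borel set.

For a linear form $\ell$ on $\C^d$, put $Q_\ell(x)=Q(x)+\ell(x)x$. This is the standard modification that preserves the projectivized orbits \cite[\S\,2.2]{G18}. Let $x$ be the solution for $(Q,x^0)$, and define on $\Omega$
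\[
\Phi=\int_0^\tau x\,d\tau,\qquad T=\int_0^\tau e^{-\ell(\Phi)}\,d\tau,\qquad y=e^{\ell(\Phi)}x.
\]
Then $dy/dT=Q_\ell(y)$ and $y(0)=x^0$. Suppose that $Q_\ell\in\mathcal U_0$, and let $\Omega_\ell$ and $f_\ell$ be the associated domain and Riemann map. Along a path in $\Omega$ the function $y$ stays finite, so $T$ cannot reach $\partial\Omega_\ell$. Thus $T(\Omega)\subset\Omega_\ell$. The same construction, applied to $Q_\ell$ and $-\ell$, gives a map $\Omega_\ell\to\Omega$. It inverts $T$ near $0$, hence everywhere. Consequently $f_\ell=T\circ f$, and
\begin{equation}\label{eq:affine}
\log f_\ell'=\log f'-\ell(\Phi\circ f).
\end{equation}

Fix $\omega$. The forms $\ell$ for which the right side of \eqref{eq:affine} has a finite angular limit at $\omega$ make up an affine subspace, possibly empty. If it were the whole space, $\Phi\circ f$ would have a finite angular limit at $\omega$. By Cauchy's estimate, $(1-|z|^2)(\Phi\circ f)'(z)$ would then tend to $0$ along the radius to $\omega$. But by Schwarz's lemma and \eqref{eq:rate},
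\[
(1-|z|^2)\,|f'(z)|\,\|x(f(z))\|\ge\dist(f(z),\partial\Omega)\,\|x(f(z))\|\ge\tfrac1{18}
\]
near $\partial\D$. So the subspace is proper. Hence $S$ meets each of the parallel affine spaces $\{(Q_\ell,x^0,\omega)\}_\ell$ in a null set, and Fubini's theorem completes the proof.
\end{proof}

\section{A Perturbed Darboux--Halphen System}\label{sec:three}

In low dimension, a natural boundary can be inherited from \eqref{eq:DH} by a system that has lost its symmetry. Consider the four-dimensional HQDS
\begin{equation}\label{eq:four}
\dot x_i=x_i(x_j+x_k)-x_jx_k+x_4^2\quad(i=1,2,3),\qquad\dot x_4=\tfrac12x_3x_4.
\end{equation}
Since $\dot x_1-\dot x_2=2x_3(x_1-x_2)$, it has the first integral $(x_1-x_2)/x_4^4$. Any nonzero value of this integral can be scaled to $1$. On that level, the variables $u=x_4^2$, $v=x_3$, $w=x_2-x_3$ satisfy \eqref{eq:three}. Let $X$ denote the vector field of \eqref{eq:three}.

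\begin{theorem}\label{thm:three}
For a nonempty open set of initial conditions, the solution of \eqref{eq:three} is single-valued and holomorphic on a domain bounded by a $C^1$ Jordan curve. This curve is a natural boundary, and it contains no analytic arc.

Moreover, there is no rational vector field $E$ on $\C^3$ with $[E,X]=X$. In particular, \eqref{eq:three} is not birationally equivalent to a system of Halphen type.
\end{theorem}

\begin{remark*}
Every Schwarzian equation $\{y,\tau\}+R(y)\dot y^2=0$ has such a field $E$, coming from the scaling of $\tau$. Rational vector fields can be pulled back along generically finite rational maps. So no such map takes \eqref{eq:three} to a Schwarzian equation either.
\end{remark*}

\begin{proof}
The proof is in three parts: a reduction to a second-order equation, the construction of the domains, and the nonexistence of $E$.

\smallskip
\emph{Part I}. Call \emph{unperturbed} the system obtained from \eqref{eq:three} by deleting the last term $u$ in $\dot v$. It is \eqref{eq:DH}, with $u^2=x_1-x_2$. Let $(U,V,W)$ solve it as a function of a variable $z$, and let a prime denote $d/dz$. Given a nonvanishing function $g(z)$, define
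\begin{equation}\label{eq:subst}
\frac{d\tau}{dz}=g^{-2},\qquad u=Ug,\qquad v=Vg^2+gg',\qquad w=Wg^2.
\end{equation}
Differentiation shows that the equations for $\dot u$ and $\dot w$ in \eqref{eq:three} hold, and that
\begin{equation}\label{eq:schw}
\dot v-v^2+w(u^2+w)=g^3g''=\tfrac12\{z,\tau\},
\end{equation}
where the braces denote the Schwarzian derivative. Taking $g$ affine, one recovers the action of M\"obius transformations on unperturbed solutions. One obtains a solution of \eqref{eq:three} precisely when
\begin{equation}\label{eq:EF}
g''=U(z)/g^2.
\end{equation}

Halphen's solution of \eqref{eq:DH} on the upper half-plane consists of the logarithmic derivatives of $\theta_2^2,\theta_4^2,\theta_3^2$, where $\theta_3(t)=\sum_{n\in\Z}e^{i\pi n^2t}$ and $\theta_2,\theta_4$ are the other theta constants. For it, $x_1-x_2=\frac{i\pi}2\theta_3^4$. Transport it to $\D$ by the map $t=i(1+z)/(1-z)$. This gives a holomorphic unperturbed solution $(U,V,W)$ on $\D$, with
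\[
U(z)=\mathrm{const}\cdot\theta_3(t)^2/(1-z).
\]
We use the following classical properties of this solution.
\begin{itemize}
\item $U$ has no zeros, and has no meromorphic continuation across any point of $\partial\D$.
\item $(U,V,W)$ is fixed by the M\"obius action of a lattice $\Gamma$ conjugate to $\Gamma(2)$, with suitable choices of the square roots involved.
\item $W/U^2$ is a nonconstant modular function. By Mahler's theorem \cite{Mah}, it and its first two derivatives are algebraically independent over $\C(z)$. Hence so are $U,V,W$.
\end{itemize}
Also, $|\theta_3(t)|\le1+(\Im t)^{-1/2}$ and $\Im t=(1-|z|^2)/|1-z|^2$. So for some constant $A$,
\begin{equation}\label{eq:growth}
|U(z)|\le A/(1-|z|).
\end{equation}

\smallskip
\emph{Part II}. Let $|a|$ be large and $|b|<1$. With $g(0)=a$ and $g'(0)=b$, Eq.~\eqref{eq:EF} is equivalent to
\[
g(z)=a+bz+\int_0^z(z-\xi)\,U(\xi)\,g(\xi)^{-2}\,d\xi.
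\]
Along the radius, $|(z-\xi)U(\xi)|\le A$ by \eqref{eq:growth}. The right side therefore maps the ball $\sup|g-a|\le2$ of $H^\infty(\D)$ into itself, with Lipschitz constant $O(|a|^{-3})$. Its fixed point depends holomorphically on $(a,b)$. As $g''=O(1/(1-|z|))$, the function $g$ extends continuously to $\overline\D$.

Put $\tau(z)=\tau_0+\int_0^zg^{-2}$. For $|a|$ large, $|a^2\tau'-1|<\frac12$ on $\overline\D$. Hence $\tau$ is injective on $\overline\D$, and $\Omega=\tau(\D)$ is bounded by a $C^1$ Jordan curve. The formulas \eqref{eq:subst} define a holomorphic solution of \eqref{eq:three} on $\Omega$. Near a point where $(W/U^2)'\neq0$, one recovers $z$ from $w/u^2$, then $g$ from $u$, and then $g'$ from $v$. So $(\tau_0,a,b)$ are local coordinates on the space of initial conditions at a fixed time, and these solutions fill an open set.

Suppose that $u$ had a meromorphic continuation across an arc of $\partial\Omega$. Choose a point of the arc that is not a pole. By \eqref{eq:schw}, $\{z,\tau\}=2u$, so $z(\tau)$ is a ratio of independent solutions of $\ddot\psi+u\psi=0$. It thus continues across the point as a locally injective function. Then $U=u\dot z^{-1/2}$ continues across a point of $\partial\D$, which is false.

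Suppose that $\partial\Omega$ contained an analytic arc. By reflection, $\tau(z)$ would continue across an arc of $\partial\D$, with nonzero derivative. So would $g$, and so would $U=g^2g''$. This is again false.

\smallskip
\emph{Part III}. Suppose that $E$ is rational and $[E,X]=X$. Put $y=w/u^2$, and let $\varphi$ be the rational function $E(y)/X(y)$. Choose one of the above solutions that is not contained in the polar sets of $E$ and $\varphi$. Along it, $E+\tau X$ solves the variational equation. It is therefore the derivative $\partial$ of the solution in some direction of the parameter space $(\tau_0,a,b)$. Write $\partial\tau$ and $\partial g$ for the corresponding derivatives of $\tau(z)$ and $g(z)$ at fixed $z$. Since $y$ is a function of $z$ alone, its derivative at fixed time is $-\dot y\,\partial\tau$. Hence, along the solution,
\begin{equation}\label{eq:phi}
\varphi(u,v,w)=-\tau(z)-\partial\tau(z)=:\Psi(z).
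\end{equation}

The function $\Psi$ has bounded derivative, so it is continuous on $\overline\D$. It is not constant. For otherwise $\partial g=g/2$, and the linearization $(\partial g)''=-2U\,\partial g/g^3$ of \eqref{eq:EF} would give $U=0$.

Give $u,v,w$ the weights $1,2,2$. Let $\varphi_0$ be the quotient of the highest-weight parts of the numerator and denominator of $\varphi$, and let $e$ be its weight. For $\omega\in\partial\D$, choose $\gamma_n\in\Gamma$ with $\gamma_n(0)\to\omega$. One has $(\gamma_n')^{-1/2}=k_n(1+\epsilon_nz)$ with $k_n\to\infty$ and $|\epsilon_n|<1$. We may assume that $\epsilon_n\to\epsilon$. By $\Gamma$-invariance, the value of $(u,v,w)$ at $\gamma_n(z)$ is given by \eqref{eq:subst} at $z$, with $g$ replaced by $g_n=(\gamma_n')^{-1/2}\,g\circ\gamma_n$. Now
\[
g_n/k_n\to G:=g(\omega)(1+\epsilon z)
\]
locally uniformly on $\D$. The functions $UG$, $VG^2+GG'$, $WG^2$ are algebraically independent. So for $z$ outside a discrete set,
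\[
\Psi(\gamma_n(z))=k_n^{\,e}\bigl[\varphi_0(UG,\,VG^2+GG',\,WG^2)+o(1)\bigr],
\]
with a finite nonzero leading term. The left side tends to $\Psi(\omega)$. Hence either $e<0$ and $\Psi(\omega)=0$, or $e=0$ and, by algebraic independence, $\varphi_0$ is the constant $\Psi(\omega)$. Neither $e$ nor $\varphi_0$ depends on $\omega$. Thus $\Psi$ is constant on $\partial\D$, and therefore on $\D$. This is a contradiction.
\end{proof}

Two questions are left open. The threshold for $d$ in Theorem~\ref{thm:main} has not been computed, and we do not know the least dimension in which an open set of HQDS's has natural boundaries. Also, Theorem~\ref{thm:three} concerns an open set of solutions. It does not decide whether a three-dimensional system with a natural boundary must be of Halphen type when \emph{all} of its solutions are single-valued.

\end{document}
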